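\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\hA}[1]{\ensuremath{\mathbf{A_{#1}}}}
\newcommand{\hB}[1]{\ensuremath{\mathbf{B_{#1}}}}
\renewcommand{\thepart}{\Alph{part}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{adde}[theo]{Addendum}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Realising skew products as homeomorphisms on manifolds:\\
a short proof of the B\'eguin--Crovisier--Le Roux theorem}
\author{Claude}
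\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
In~\cite{BCL}, B\'eguin, Crovisier and Le Roux extended a construction of Rees and proved that any aperiodic ergodic component of a homeomorphism of a compact manifold of dimension $d\geq 2$ can be replaced by a skew product with Cantor fibres, without changing the manifold, losing minimality, or creating unwanted invariant measures. We give a short self-contained proof of their theorem. It uses one sequence of Kakutani--Rokhlin castles and one sequence of conjugacies, each of which moves finitely many disjoint boxes into prescribed open sets. The invariant measures are controlled by a counting argument. The continuity assumption of the original statement is not needed.
\end{abstract}

\section{Introduction}

\subsection{The Denjoy--Rees technique}

Denjoy's example~\cite{Den} is obtained from an irrational rotation of the circle by replacing the points of one orbit with intervals. In 1981, M.~Rees~\cite{Ree} performed a similar operation on a positive measure set of orbits of a torus rotation, and obtained a minimal homeomorphism with positive entropy. F.~B\'eguin, S.~Crovisier and F.~Le Roux~\cite{BCL} turned her example into a general theorem, which prescribes all the invariant measures of the new map. Three facts help to locate the difficulty.
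\begin{itemize}
\item[--] The new map has to act on the same manifold. When the space is allowed to change, minimal almost one-to-one extensions with rich measurable dynamics are provided by H.~Furstenberg and B.~Weiss~\cite{FW}.
\item[--] The construction cannot be smooth in general: by A.~Katok's theorem~\cite{Kat}, a $C^{1+\alpha}$ surface diffeomorphism with positive entropy has periodic points.
\item[--] Points are replaced by connected sets, while the dynamics to be inserted lives on Cantor sets. The rest of each fibre must be invisible to every invariant measure.
\end{itemize}
The proof of the theorem takes up most of~\cite{BCL}, and we know of no other. The result is the main input of~\cite{BCL2}; related constructions for fibred maps appear in~\cite{BCJL}. Our purpose is to prove it in a few pages.

\subsection{The realisation theorem}

Manifolds are topological and without boundary (see remark~\ref{r.boundary}). ``Measurable'' means Borel, and invariant measures are probability measures. An invariant set of a bi-measurable bijection is \emph{full} if every invariant measure gives it measure one. Two such bijections are \emph{isomorphic} if their restrictions to some full invariant sets are conjugate by a bi-measurable bijection.

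The following data are fixed throughout the paper:
\begin{itemize}
\item[--] a homeomorphism $R$ of a compact manifold $\cM$ of dimension $d\geq2$;
\item[--] an ergodic $R$-invariant measure $\mu$ for which the periodic points form a null set;
\item[--] a measurable set $A\subset\cM$ with $\mu(A)>0$, which is null for all the other ergodic measures of $R$; we put $X=\bigcup_{i\in\ZZ}R^i(A)$;
\item[--] a Cantor set $C$ and a bi-measurable bijection $h$ of $X\times C$ of the form $h(x,c)=(R(x),h_x(c))$, where each $h_x$ is a homeomorphism of $C$.
\end{itemize}

\begin{theo}\label{t.main}
There is a homeomorphism $f$ of $\cM$ such that $(\cM,f)$ is isomorphic to
$$
(X\times C,\,h)\ \sqcup\ (\cM\setminus X,\,R).
$$
There is also a continuous onto map $\Phi:\cM\to\cM$, one-to-one outside $\Phi^{-1}(\supp\mu)$, with $\Phi\circ f=R\circ\Phi$. If $R$ is minimal (resp.\ transitive), so is $f$.
\end{theo}

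\begin{adde}\label{a.main}
The same map $f$ is transitive on $\Phi^{-1}(\supp\mu)$. It is minimal on this set whenever $R$ is minimal on $\supp\mu$.
\end{adde}

These are theorem~1.3 and addendum~1.4 of~\cite{BCL}, where each $h^i$ is moreover assumed to be continuous on $A\times C$. When $R$ is uniquely ergodic, the choice $A=\cM$ realises on $\cM$ the product of $R$ with any homeomorphism of $C$. This is the case from which~\cite[section~1.3]{BCL} deduces the existence of minimal uniquely ergodic homeomorphisms with positive entropy.

\subsection{Outline of the proof}

\paragraph{The construction.}
We first approximate $\mu$ by a sequence of castles, each made of columns $B,R(B),\dots,R^{\ell-1}(B)$ of small disjoint boxes. In each box we mark parallel \emph{slabs}, indexed by the cylinders of $C$ of a certain length. The map $f$ is a limit of conjugates $\Phi_n^{-1}R\Phi_n$, where $\Phi_n^{-1}=g_1\circ\dots\circ g_{n-1}$, and where $g_n$ is supported in the $n$th castle and commutes with $R$ along its columns.

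A column of castle $n+1$ passes many times through castle $n$. Different passages begin in disjoint boxes, so $g_n$ can be prescribed independently for each of them. At each passage, we send every new slab into the old slab indicated by $h$. In the limit, nested slabs define an equivariant copy of $C$ in $\mu$-almost every fibre.

In fact we send into the old slabs not only the new slabs but the whole new box, apart from a thin \emph{wall} which separates the new slabs from one another. We use disjoint walls for different passages. An orbit climbing the new column therefore misses the old slabs during at most one passage. By the Borel--Cantelli lemma, no invariant measure sees the rest of these fibres.

\paragraph{Comparison with the original proof.}
There are three main simplifications.
\begin{itemize}
\item[--] The tops of the columns shrink to a single point $p$. The conjugates of $R$ are then locally eventually constant on $\cM\setminus\{p\}$, and converge without any estimate. No extraction process \cite[section~6]{BCL} is needed.
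\item[--] Only finitely many boxes and points are moved at each step, and Cantor sets appear only in the limit. We need no dynamically coherent Cantor set, no extension theorem for tame Cantor sets, and no second sequence of conjugacies \cite[sections~2, 7, 8 and appendix~I]{BCL}.
\item[--] The walls replace the system of waste bins of \cite[section~9]{BCL}. We bound the frequency of bad times instead of controlling $\omega$-limit sets.
\end{itemize}
In addition, one argument gives minimality both on $\cM$ and on $\Phi^{-1}(\supp\mu)$, so the addendum needs no separate construction \cite[appendix~II]{BCL}.

\paragraph{Borrowed ideas.}
The scheme of conjugating by maps which commute with $R$ along nested towers of balls is due to Rees. From~\cite{BCL} we take the trapping argument of proposition~\ref{p.Phi} (their lemma~3.2), the use of finite sets to make the fibres thin (their proposition~5.3 and appendix~II), and the idea of using the freedom between two passages to get rid of unwanted measures. Castles whose tops shrink to a point are standard in Cantor dynamics~\cite{HPS}. Families of boxes with mutually disjoint gaps are a classical device of dimension theory, going back to Kolmogorov; see~\cite{Ost}. Controlling invariant measures by conjugacies which contract most of a fibre for most of the time is familiar from the theory of skew products~\cite{GW,DG}.

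\subsection{Structure of the paper}

Part~A constructs the castles, once and for all. Part~B constructs the conjugacies and ends with the proof of the theorem. Each part states hypotheses, draws their consequences, and then shows that they can be realised. The appendix proves two elementary lemmas on boxes.

Besides elementary measure theory, we use Birkhoff's theorem, the ergodic decomposition, and the Lusin--Souslin theorem: an injective Borel map from a Borel subset of a Polish space to a Polish space sends Borel sets to Borel sets \cite[section~15.A]{Kec}. No result of~\cite{BCL} or~\cite{Ree} is used.

\part{Construction of a sequence of castles}

\section{Castles of boxes}

\subsection{Definitions}

Fix a metric on $\cM$, a metric $\rho$ for the weak topology on probability measures, and a point $p\in\supp\mu$. Note that $\mu$ has no atom and that $\mu(X)=1$. We identify $C$ with $\{0,1\}^\NN$, and write
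$$
h^i(x,c)=(R^i(x),h^i_x(c)),\qquad \delta_x^\ell=\frac1\ell\sum_{i=0}^{\ell-1}\delta_{R^i(x)}.
$$
A \emph{box} is the image of a product of $d$ non-trivial compact intervals under a chart, that is, an open embedding $\RR^d\to\cM$. The image of a box under $R$ is a box.

\begin{defi}
A \emph{castle} $\cE$ is a finite family of boxes $B$, called \emph{bases}, each given with a \emph{height} $\ell_B\geq1$ and a Borel set $K_B\subset B\cap X$, such that all the boxes $R^i(B)$, $0\leq i<\ell_B$, are pairwise disjoint. These boxes are the \emph{levels} of $\cE$, and the levels $R^{\ell_B-1}(B)$ are its \emph{tops}. We write $E$ for the union of the levels, and $K$ for the union of the sets $R^i(K_B)$, $0\leq i<\ell_B$.
\end{defi}

\subsection{Hypotheses \hA{1,\dots,5}}

Consider castles $(\cE_n)_{n\geq1}$ with associated sets $K_n\subset E_n$, open neighbourhoods $V_1\supset V_2\supset\cdots$ of $p$ whose diameters tend to $0$, and integers $0=m_0<m_1<\cdots$. Let $H_n$ be the largest height in $\cE_n$, with $H_0=1$. For $c\in C$, let $[c]_n$ be the word formed by the first $m_n$ digits of $c$. We ask for the following properties, for every $n\geq1$ and every base $B$ of $\cE_n$.

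\begin{itemize}
\item[\hA1] \emph{(Ends of the columns)}\\
The tops of $\cE_n$ lie in $V_n$ and its bases lie in $R(V_n)$. The set $E_n$ is disjoint from $V_{n+1}\cup R(V_{n+1})$.
\item[\hA2] \emph{(Shape of the columns)}\\
We have $\ell_B\geq 2^nH_{n-1}$. The levels of $\cE_n$ have diameter at most $2^{-n}$ and are disjoint from $\partial E_k$ for all $k<n$.
\item[\hA3] \emph{(Statistics)}\\
We have $\mu(K_n)>1-2^{-n}$, and $\rho(\delta_x^{\ell_B},\mu)<2^{-n}$ for all $x\in B$.
\item[\hA4] \emph{(Finite approximation of $h$)}\\
For $0\leq i<\ell_B$ there is a map $\lambda_{B,i}:\{0,1\}^{m_n}\to\{0,1\}^{m_{n-1}}$ such that
$$
[h_x^i(c)]_{n-1}=\lambda_{B,i}([c]_n)\quad\text{for all }(x,c)\in K_B\times C.
$$
\item[\hA5] \emph{(Spare points)}\\
There is an infinite set $Q_B\subset\inte(B)\cap\supp\mu$ such that the sets $R^i(Q_B)$, $0\leq i<\ell_B$, are disjoint from $E_k$ for all $k>n$.
\end{itemize}
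We denote by $Q_n$ the union of the sets $R^i(Q_B)$ appearing in \hA5, over all bases of $\cE_n$.

\subsection{Consequences of hypotheses \hA{1,\dots,5}}

Boxes are connected, so \hA2 implies:
\begin{itemize}
\item[$(\star)$] if $k>n$, a level of $\cE_k$ which meets a level of $\cE_n$ lies in its interior.
\end{itemize}

\begin{lemma}\label{l.passage}
Let $B$ and $B'$ be bases of $\cE_n$ and $\cE_{n+1}$. If a level $R^k(B')$ meets a level $R^j(B)$, then $k>j$, and $R^{k-j}(B')$ is a level of $\cE_{n+1}$ contained in $\inte(B)$.
\end{lemma}

\begin{proof}
By $(\star)$ we have $R^k(B')\subset\inte R^j(B)$. If $k\leq j$, then $B'\subset R^{j-k}(B)\subset E_n$, which contradicts \hA1.
\end{proof}

Let $X_0$ be the set of points which belong to $K_n$ for all large $n$, and let $N$ be the set of points which belong to $E_n$ for infinitely many $n$. These are Borel sets, and $X_0\subset X\cap N$.

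\begin{lemma}\label{l.sets}
The sets $X_0$ and $N$ are $R$-invariant, $\mu(X_0)=1$, and $N\subset\supp\mu$. Moreover $\mu'(N)=0$ for every ergodic measure $\mu'\neq\mu$.
\end{lemma}

\begin{proof}
By \hA1, a point of $N$ is different from $p$ and $R(p)$, so it lies in a top or a base of $\cE_n$ for only finitely many $n$. The invariance of both sets follows. Hypothesis \hA3 and the Borel--Cantelli lemma give $\mu(X_0)=1$. The levels of $\cE_n$ meet $\supp\mu$ and have diameter at most $2^{-n}$, whence $N\subset\supp\mu$.

Let $\mu'$ be ergodic with $\mu'(N)>0$. Some $x\in N$ is then generic for $\mu'$ under both $R$ and $R^{-1}$. So the averages of $\delta_{R^i(x)}$ over intervals of integers containing $0$ tend to $\mu'$ as the length of the interval tends to infinity. On the other hand, each $n$ with $x\in E_n$ provides such an interval, of length at least $2^n$, for which the average is $2^{-n}$-close to $\mu$ (by \hA2 and \hA3). Hence $\mu'=\mu$.
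\end{proof}

\subsection{Construction of the castles: realisation of hypotheses \hA{1,\dots,5}}

\begin{prop}\label{p.castles}
There exist sequences $(\cE_n)$, $(V_n)$, $(m_n)$ satisfying \hA{1,\dots,5}.
\end{prop}

\begin{proof}
We argue by induction. We also require that $p,R(p)\notin E_n$, that $\mu(\partial E_n)=0$, and that $Q_n$ be compact and countable. Assume that the objects of index less than $n$ have been built. Choose an open neighbourhood $V_n$ of $p$ of diameter at most $2^{-n}$; if $n>1$, take it inside $V_{n-1}$ and so small that $V_n\cup R(V_n)$ misses $E_{n-1}$. The new castle has to avoid the compact $\mu$-null set
$$
Z=\{p,R(p)\}\cup\bigcup_{k<n}(\partial E_k\cup Q_k).
$$

\paragraph{Step 1. A Kakutani skyscraper.}
For an integer $\ell_0\geq2^nH_{n-1}$, consider the points $x\in X\cap R(V_n)$ whose orbit avoids $Z$ and which satisfy $\rho(\delta_x^\ell,\mu)<2^{-n}$ for all $\ell\geq\ell_0$. By Birkhoff's theorem we can fix $\ell_0$ so that they form a set of positive measure. The non-periodic points are covered by countably many open sets, each disjoint from its first $\ell_0$ iterates. Intersecting our set with a suitable one of them, we get a Borel set $F$ of positive measure whose first return time $\ell(x)$ is everywhere at least $\ell_0$. The sets
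$$
R^i(\{x\in F:\ \ell(x)=\ell\}),\qquad 0\leq i<\ell<\infty,
$$
are pairwise disjoint, and by ergodicity their union has measure one.

\paragraph{Step 2. Compact columns.}
Partition $\{x\in F:\ell(x)<\infty\}$ according to the value of $\ell(x)$ and to the list of maps
\begin{equation}\label{e.maps}
c\mapsto[h_x^i(c)]_{n-1},\qquad 0\leq i<\ell(x).
\end{equation}
These are continuous maps from $C$ to a finite set. Such a map depends on finitely many digits, and is determined by its values on a countable dense subset of $C$. So the partition is countable and Borel.

By regularity of $\mu$, there are compact subsets $F_1,\dots,F_r$ of distinct pieces, with return times $\ell_1,\dots,\ell_r$, such that $\sum_j\ell_j\,\mu(F_j)>1-2^{-n}$. Choose $m_n>m_{n-1}$ so that the finitely many maps~\eqref{e.maps} attached to these pieces depend only on the first $m_n$ digits.

\paragraph{Step 3. Columns of boxes.}
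The compact sets $R^i(F_j)$, $0\leq i<\ell_j$, are pairwise disjoint and miss $Z$. Moreover $F_j\subset R(V_n)$, $R^{\ell_j-1}(F_j)\subset V_n$, and $\rho(\delta_x^{\ell_j},\mu)<2^{-n}$ on $F_j$. All these properties persist when each $F_j$ is replaced by a small open neighbourhood $O_j$.

By lemma~\ref{l.fill}, each $O_j$ can be filled, up to a set of arbitrarily small measure, by finitely many disjoint, arbitrarily small boxes with null boundary. Give each such box $B\subset O_j$ the height $\ell_j$ and the set $K_B=B\cap F_j$, and discard it if $\mu(B)=0$. If the boxes and the loss of measure are small enough, the resulting castle $\cE_n$ meets the requirements of \hA{1,\dots,4}, and it misses $Z$.

Finally, for each base $B$, the set $\inte(B)\cap\supp\mu$ is non-empty and has no isolated point. Take for $Q_B$ a sequence of distinct points converging in this set, together with its limit. Hypothesis \hA5 will hold because $Q_n$ is included in $Z$ at all later steps.
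\end{proof}

\part{Blowing-up of the castles}

From now on, the castles given by proposition~\ref{p.castles} are fixed.

\section{General scheme}

\subsection{The sequences $(g_n)$, $(\Phi_n)$, $(f_n)$ and hypothesis \hB1}

Given homeomorphisms $(g_n)_{n\geq1}$ of $\cM$, we set
$$
\Phi_1=\mathrm{Id},\qquad \Phi_{n+1}=g_n^{-1}\circ\Phi_n,\qquad f_n=\Phi_n^{-1}\circ R\circ\Phi_n .
$$
The first hypothesis is the following, for every $n\geq1$.
\begin{itemize}
\item[\hB1] \emph{(Support and commutation)}\\
The map $g_n$ is the identity outside $E_n$ and maps each level of $\cE_n$ onto itself. On every level which is not a top, $g_n\circ R=R\circ g_n$.
\end{itemize}

\subsection{Consequences of hypothesis \hB1}

\begin{prop}[The map $\Phi$]\label{p.Phi}
Under \hB1, the sequence $(\Phi_n)$ converges uniformly to a continuous onto map $\Phi$. Moreover:
\begin{enumerate}
\item if $x\notin E_k$ for all $k\geq n$, then $\Phi^{-1}(x)=\{\Phi_n^{-1}(x)\}$; in particular, every point outside $N$ has exactly one preimage;
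\item $\Phi^{-1}(L)=\Phi_n^{-1}(L)$ for every level $L$ of $\cE_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $g_n$ moves points by at most $2^{-n}$. This gives the convergence, and the limit is onto by compactness. Let $L$ be a level of $\cE_n$. By $(\star)$, every $g_k$ with $k\geq n$ preserves $L$. As $L$ is closed, we get
\begin{equation}\label{e.trap}
\Phi_k^{-1}(L)=\Phi_n^{-1}(L)\subset\Phi^{-1}(L)\qquad\text{for all }k\geq n.
\end{equation}
Let $x$ be as in item~1, and $\Phi(y)=x$. By~\eqref{e.trap}, $\Phi_k(y)\notin E_k$ for all $k\geq n$. So the sequence $(\Phi_k(y))_{k\geq n}$ is constant, and $\Phi_n(y)=x$.

For item~2, let $\Phi(y)\in L$. By~\eqref{e.trap} it is enough to find $k\geq n$ with $\Phi_k(y)\in L$. If $\Phi(y)\in\inte(L)$, any large $k$ will do. If $\Phi(y)\in\partial L$, then \hA2 and item~1 give $\Phi_{n+1}(y)=\Phi(y)$.
\end{proof}

\begin{prop}[The map $f$]\label{p.f}
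Under \hB1, there is a homeomorphism $f$ of $\cM$ which agrees with $f_n$ outside $V_n$ for every $n$. It satisfies $\Phi\circ f=R\circ\Phi$, and
\begin{equation}\label{e.column}
f\circ\Phi_n^{-1}=\Phi_n^{-1}\circ R\quad\text{on every level of $\cE_n$ which is not a top.}
\end{equation}
\end{prop}

\begin{proof}
The equality $g_nRg_n^{-1}=R$ holds on the levels of $\cE_n$ which are not tops. It also holds at every point $x\notin E_n\cup V_n$: indeed $R(x)\notin E_n$, because the bases lie in $R(V_n)$. Since the tops lie in $V_n$, the equality holds everywhere outside $V_n$. By \hA1, the map $\Phi_n$ is the identity on $V_n\cup R(V_n)$. Therefore
$$
f_{n+1}=f_n\ \text{ outside }V_n,\qquad\text{and}\qquad f_n(V_n)=R(V_n).
$$
So the maps $f_n:\cM\setminus V_n\to\cM\setminus R(V_n)$ extend one another, and define a continuous bijection $f:\cM\setminus\{p\}\to\cM\setminus\{R(p)\}$. Put $f(p)=R(p)$. Then $f(V_n)=R(V_n)$ for every $n$, so $f$ is continuous at $p$, and is a homeomorphism.

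For each $y$ we have $f_n(y)=f(y)$ for large $n$. Thus $\Phi_nf_n=R\Phi_n$ gives $\Phi f=R\Phi$. Finally, let $L$ be a level of $\cE_n$ which is not a top. Like $L$, the set $\Phi_n^{-1}(L)$ misses $V_{n+1}$, so on this set $f=f_{n+1}=f_n$.
\end{proof}

\section{The dynamics in the fibres of $\Phi$}

\subsection{Slabs and walls}

Let $B$ be a base of $\cE_n$. Identify the words of length $m_n$ with the integers $1,\dots,s$, where $s=2^{m_n}$. Choose a chart in which $B=[1,s+\frac12]\times[0,1]^{d-1}$, and let $t:B\to\RR$ be the first coordinate. Choose also pairwise disjoint non-empty open intervals $J_i\subset(\frac12,1)$, for $0\leq i<\ell_B$. The \emph{slabs} of the level $L=R^i(B)$ are the disjoint boxes
$$
L[w]=R^i\left(\{u\in B:\ w\leq t(u)\leq w+\tfrac12\}\right),\qquad w=1,\dots,s,
$$
and the \emph{wall} of $L$ is the set $R^i(\{u\in B:\ t(u)\in J_i+\ZZ\})$. Two properties are immediate:
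\begin{itemize}
\item[(W1)] the complement of the wall in $L$ is a union of $s$ disjoint boxes $\wh L[w]\supset L[w]$;
\item[(W2)] for each $u\in B$, there is at most one $i$ such that $R^i(u)$ is in the wall of $R^i(B)$.
\end{itemize}
Let $\Sigma_n$ be the union of all the slabs of all the levels of $\cE_n$.

A point $z\in K_n\times C$ can be written in a unique way as $z=h^i(x_0,c_0)$, where $x_0\in K_B$ for a base $B$ of $\cE_n$ and $0\leq i<\ell_B$. We attach to it the slab $S_n(z)$ and the compact set $\wt S_n(z)$ given by
$$
S_n(z)=R^i(B[w])\ \text{ with }w=[c_0]_n,\qquad\quad \wt S_n(z)=\Phi_n^{-1}(S_n(z)).
$$
For fixed $x\in K_n$, the slab $S_n(x,c)$ lies in the level containing $x$. Since $h^i_{x_0}$ is a homeomorphism, each slab of this level is obtained for a non-empty compact set of values of $c$. If this level is not a top, then $S_n(h(x,c))=R(S_n(x,c))$.

\subsection{Hypotheses \hB{2,3,4}}

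We ask for three more properties, for every $n\geq1$.
\begin{itemize}
\item[\hB2] \emph{(Nested slabs)}\\
If $z\in(K_n\cap K_{n+1})\times C$, then $\wt S_{n+1}(z)\subset\wt S_n(z)$ and $\diam\wt S_{n+1}(z)\leq2^{-n}$.
\item[\hB3] \emph{(Few bad times)}\\
If $u$ belongs to a base $B'$ of $\cE_{n+1}$, then $g_n(R^k(u))\in E_n\setminus\Sigma_n$ for at most $H_n$ values of $k\in\{0,\dots,\ell_{B'}-1\}$.
\item[\hB4] \emph{(Spare points are spread out)}\\
Every point of $\Phi_n^{-1}(E_n)$ is within distance $2^{-n}$ of a point of $\Phi_{n+1}^{-1}(Q_n)$.
\end{itemize}

\subsection{Consequences of hypotheses \hB{2,3,4}}

In this subsection we assume \hB{1,2,3,4}.

\begin{prop}[Inserting $h$]\label{p.theta}
There is an injective Borel map $\theta:X_0\times C\to\cM$ such that $\Phi(\theta(x,c))=x$ and $f\circ\theta=\theta\circ h$.
\end{prop}

\begin{proof}
Let $z=(x,c)\in X_0\times C$. By \hB2, from some index on, the compact sets $\wt S_n(z)$ decrease to a single point, which we call $\theta(z)$. Choosing one point in the $\Phi_n$-preimage of each slab of $\cE_n$ exhibits $\theta$ as a pointwise limit of finite-valued Borel maps, so $\theta$ is Borel.

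For large $n$, the points $\Phi_n(\theta(z))$ and $x$ lie in the same level of $\cE_n$. Hence $\Phi(\theta(z))=x$. For large $n$ this level is not a top, so~\eqref{e.column} gives $f(\wt S_n(z))=\wt S_n(h(z))$. Hence $f(\theta(z))=\theta(h(z))$.

If $c'\neq c$, then $[c']_{n-1}\neq[c]_{n-1}$ for large $n$. By \hA4, the slabs $S_n(x,c)$ and $S_n(x,c')$ are then different, and so disjoint. Thus $\theta(x,c')\neq\theta(x,c)$, and $\theta$ is injective.
\end{proof}

By the Lusin--Souslin theorem, $\theta$ is a bi-measurable bijection onto a Borel set.

\begin{prop}[No other measure]\label{p.null}
The set $\Phi^{-1}(X_0)\setminus\theta(X_0\times C)$ is null for every $f$-invariant measure $\nu$.
\end{prop}

\begin{proof}
Consider the set
$$
D_n=\{y\in\Phi_{n+1}^{-1}(E_{n+1}):\ \Phi_n(y)\in E_n\setminus\Sigma_n\}.
$$
For a base $B'$ of $\cE_{n+1}$, write $\wt B'=\Phi_{n+1}^{-1}(B')$. By~\eqref{e.column}, the sets $f^k(\wt B')$, where $B'$ ranges over the bases and $0\leq k<\ell_{B'}$, partition $\Phi_{n+1}^{-1}(E_{n+1})$. Moreover, if $y\in\wt B'$ and $u=\Phi_{n+1}(y)$, then $\Phi_n(f^k(y))=g_n(R^k(u))$ for these $k$. Using the invariance of $\nu$, then \hB3, then \hA2, we obtain
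$$
\nu(D_n)=\sum_{B'}\int_{\wt B'}\sum_{k=0}^{\ell_{B'}-1}\mathbf 1_{D_n}\circ f^k\,d\nu
\ \leq\ \sum_{B'}H_n\,\nu(\wt B')
\ \leq\ 2^{-n}\sum_{B'}\ell_{B'}\,\nu(\wt B')\ \leq\ 2^{-n}.
$$
So $\nu$-almost every point lies in only finitely many sets $D_n$.

Let $y$ be such a point, and assume that $x=\Phi(y)$ belongs to $X_0$. For all large $n$, item~2 of proposition~\ref{p.Phi} shows that $\Phi_n(y)$ is in the level of $\cE_n$ containing $x$. Since $y\notin D_n$, it is in a slab of this level. So, from some index on, the sets
$$
C_n=\{c\in C:\ y\in\wt S_n(x,c)\}
$$
are non-empty and compact, and they decrease by \hB2. A point $c$ of their intersection satisfies $\theta(x,c)=y$.
\end{proof}

\begin{prop}[Transitivity, minimality]\label{p.dense}
Let $\Lambda$ be either $\cM$ or $\supp\mu$. If $y\in\Phi^{-1}(\Lambda)$ and the $R$-orbit of $\Phi(y)$ is dense in $\Lambda$, then the $f$-orbit of $y$ is dense in $\Phi^{-1}(\Lambda)$. The same holds for forward orbits.
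\end{prop}

\begin{proof}
Let $I$ be the set of points which are alone in their $\Phi$-fibre. By \hA5 and proposition~\ref{p.Phi}, the sets $\Phi_{n+1}^{-1}(Q_n)$ are contained in $I\cap\Phi^{-1}(\supp\mu)$. By the same proposition, a point outside $I$ belongs to $\Phi_n^{-1}(E_n)$ for infinitely many $n$; by \hB4, it is in the closure of $I\cap\Phi^{-1}(\supp\mu)$. Hence $I\cap\Phi^{-1}(\Lambda)$ is dense in $\Phi^{-1}(\Lambda)$.

The closure of the orbit of $y$ is mapped by $\Phi$ onto $\Lambda$. So it contains $I\cap\Phi^{-1}(\Lambda)$, and therefore all of $\Phi^{-1}(\Lambda)$.
\end{proof}

\subsection{Construction of the $g_n$'s: realisation of hypotheses \hB{1,2,3,4}}

\begin{prop}\label{p.g}
There exists a sequence $(g_n)$ satisfying \hB{1,2,3,4}.
\end{prop}

\begin{proof}
Assume that $g_1,\dots,g_{n-1}$, and hence $\Phi_n$, are known.

\paragraph{Step 1. Definition of $g_n$.}
Let $B$ be a base of $\cE_n$. Call a non-empty open set $U\subset\inte(B)$ \emph{small} if
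$$
\diam\Phi_n^{-1}(R^j(U))\leq2^{-n}\qquad\text{for }0\leq j<\ell_B.
$$
By uniform continuity, there are small sets $U_1,\dots,U_r$ whose closures cover $B$. Pick distinct points $q_1,\dots,q_r\in Q_B$. Consider these points together with the boxes $\wh L[w]$, for all the levels $L$ of $\cE_{n+1}$ contained in $B$ and all the words $w$ of length $m_{n+1}$. They are pairwise disjoint and lie in $\inte(B)$. So lemma~\ref{l.move} provides a homeomorphism $g_n$ of $B$, equal to the identity near $\partial B$, such that:
\begin{itemize}
\item[(a)] for each base $B'$ of $\cE_{n+1}$, each level $L=R^i(B')$ contained in $B$ and each word $w$, the box $\wh L[w]$ is sent into a small subset of the slab $B[\lambda_{B',i}(w)]$;
\item[(b)] $g_n(q_a)\in U_a$ for $a=1,\dots,r$.
\end{itemize}
Do this for every base. Extend $g_n$ by $R^j\circ g_n\circ R^{-j}$ on the level $R^j(B)$, and by the identity outside $E_n$. Then \hB1 holds.

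\paragraph{Step 2. Hypothesis \hB2.}
Let $z=(x,c)$ with $x\in K_n\cap K_{n+1}$. Let $R^j(B)$ and $R^k(B')$ be the levels of $\cE_n$ and $\cE_{n+1}$ containing $x$, and put $i=k-j$. By lemma~\ref{l.passage}, $L=R^i(B')$ is a level contained in $B$. Write $z=h^k(x_0,c_0)$ with $x_0\in K_{B'}$, and let $w=[c_0]_{n+1}$. Then $z=h^j(R^i(x_0),h^i_{x_0}(c_0))$, so that, by \hA4,
$$
S_{n+1}(z)=R^j(L[w]),\qquad S_n(z)=R^j(B[\lambda_{B',i}(w)]).
$$
By (a), there is a small set $U$ with $g_n(S_{n+1}(z))\subset R^j(U)\subset S_n(z)$. Applying $\Phi_n^{-1}$ gives \hB2.

\paragraph{Step 3. Hypothesis \hB3.}
Let $u\in B'$ and $0\leq k<\ell_{B'}$, and suppose that $g_n(R^k(u))\in E_n\setminus\Sigma_n$. Then $R^k(u)$ lies in a level $R^j(B)$ of $\cE_n$. As before, with $i=k-j$, the level $L=R^i(B')$ is contained in $B$. The point $g_n(R^i(u))=R^{-j}(g_n(R^k(u)))$ lies in no slab of $B$. By (a) and (W1), $R^i(u)$ is in the wall of $L$. By (W2), the integer $i$ is therefore determined by $u$. Since $i\leq k<i+H_n$, there are at most $H_n$ possible values of $k$.

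\paragraph{Step 4. Hypothesis \hB4.}
A point of $\Phi_n^{-1}(E_n)$ lies in the closure of some set $\Phi_n^{-1}(R^j(U_a))$. This set has diameter at most $2^{-n}$, and by (b) it contains $\Phi_{n+1}^{-1}(R^j(q_a))$.
\end{proof}

\subsection{Proof of theorem~\ref{t.main} and addendum~\ref{a.main}}

Take the castles of proposition~\ref{p.castles} and the homeomorphisms of proposition~\ref{p.g}. Propositions~\ref{p.Phi} and~\ref{p.f} give $\Phi$ and $f$ with $\Phi f=R\Phi$. The map $\Phi$ is one-to-one outside $\Phi^{-1}(N)$, and $N\subset\supp\mu$. All the assertions on transitivity and minimality follow from proposition~\ref{p.dense}, since by ergodicity $R$ has a dense forward orbit in $\supp\mu$.

It remains to build the isomorphism. Let $Y=\cM\setminus(X\cup N)$, an invariant Borel set. By lemma~\ref{l.sets} and the assumption on $A$, we have $\mu(X_0)=1$, and $\mu'(Y)=1$ for every other ergodic measure $\mu'$. By the ergodic decomposition, $X_0\sqcup Y$ is full for $R$.

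Both systems in the theorem factor onto $(\cM,R)$, so in each of them the preimage of $X_0\sqcup Y$ is full. In $(X\times C)\sqcup(\cM\setminus X)$ this preimage is
$$
(X_0\times C)\ \sqcup\ Y .
$$
In $(\cM,f)$, proposition~\ref{p.null} shows that the smaller invariant set
$$
\theta(X_0\times C)\ \sqcup\ \Phi^{-1}(Y)
$$
is still full. The map equal to $\theta$ on $X_0\times C$ and to $\Phi^{-1}$ on $Y$ is an equivariant bijection between these two sets. It is bi-measurable by the Lusin--Souslin theorem, applied to $\theta$ and to the restriction of $\Phi$ to $\Phi^{-1}(Y)$. \qed

\begin{rema}[Regularity]
Suppose that $\cM$ is smooth and $R$ is a $C^r$ diffeomorphism, $1\leq r\leq\infty$. If only $C^r$ charts are used, the maps $g_n$ given by lemma~\ref{l.move} are $C^r$ diffeomorphisms. Since $f=f_n$ outside $V_n$, the map $f$ is then a $C^r$ diffeomorphism from $\cM\setminus\{p\}$ to $\cM\setminus\{R(p)\}$.
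\end{rema}

\begin{rema}[Boundary]\label{r.boundary}
If $\cM$ has a boundary and $\mu(\partial\cM)=0$, the proof applies once $\partial\cM$ is added to the set $Z$ of proposition~\ref{p.castles}. Some restriction is necessary in the presence of a boundary: the boundary circles of a surface always carry invariant measures of zero entropy, which cannot be traded for measures of positive entropy.
\end{rema}

\appendix
\renewcommand{\thesection}{\Roman{section}}
\part*{Appendix}

\section{Two lemmas on boxes}

The first lemma is the only place where the assumption $d\geq2$ is used.

\begin{lemma}\label{l.move}
Let $B$ be a box. Let $T_1,\dots,T_r$ be pairwise disjoint subsets of $\inte(B)$, each of which is a box or a point, and let $U_1,\dots,U_r$ be non-empty open subsets of $\inte(B)$, not necessarily disjoint. Then there is a homeomorphism $g$ of $B$, equal to the identity near $\partial B$, such that $g(T_j)\subset U_j$ for all $j$.
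\end{lemma}

\begin{proof}
Choose $2r$ distinct points $a_j\in T_j$ and $b_j\in U_j$. On a connected manifold, the group generated by the flows of smooth vector fields compactly supported in charts has open orbits, so it acts transitively. As $d\geq2$, the complement of a finite set in $\inte(B)$ is connected. We can thus move each $a_j$ to $b_j$ in turn while fixing the other chosen points. This gives a homeomorphism $\gamma$, compactly supported in $\inte(B)$, with $\gamma(a_j)=b_j$ for all $j$.

Choose disjoint open neighbourhoods $O_j\subset\inte(B)$ of the sets $T_j$. If $T_j$ is a point, let $\sigma_j$ be the identity. If $T_j$ is a box, it is convex in a chart defining it. In this chart consider the vector field $x\mapsto\chi(x)(a_j-x)$, where $\chi$ is smooth, compactly supported in $O_j$, and equal to $1$ on $T_j$. For a large enough time, its flow is a homeomorphism $\sigma_j$ which sends $T_j$ into the neighbourhood $\gamma^{-1}(U_j)$ of $a_j$. Take $g=\gamma\circ\sigma_1\circ\dots\circ\sigma_r$.
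\end{proof}

\begin{lemma}\label{l.fill}
Let $O\subset\cM$ be open and $\varepsilon>0$. There are finitely many disjoint boxes in $O$, with diameter less than $\varepsilon$ and $\mu$-null boundary, whose union has measure greater than $\mu(O)-\varepsilon$.
\end{lemma}

\begin{proof}
In a chart, only countably many hyperplanes of a given direction have positive measure. So $O$ is covered by the interiors of a sequence of boxes $P_1,P_2,\dots$ with null boundary. Up to a null set, $O$ is the disjoint union of the open sets $(O\cap\inte P_j)\setminus(P_1\cup\dots\cup P_{j-1})$. It is enough to treat finitely many of them separately, so we may assume that $O$ lies in one box $P$.

Cut $P$ into cells by a grid of null hyperplanes. If the grid is fine enough, the cells have diameter less than $\varepsilon$, and those contained in $O$ cover a given compact subset of $O$ of measure greater than $\mu(O)-\varepsilon$. Shrink each of these cells slightly, keeping its faces in null hyperplanes.
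\end{proof}

\end{document}
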